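\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Self-organization in the Kohonen algorithm]{Self-organization in the one-dimensional Kohonen algorithm: \\ The logarithmic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Self-organizing map, vanishing gain, weighted clusters, non-convergence}
\subjclass[2020]{62L20, 60J05, 68T07}

\begin{abstract}
Cottrell and Fort conjectured that the one-dimensional Kohonen algorithm almost surely sorts its units if the gain decreases like $1/\log t$. We prove this for gains $A/\log t$ with $A$ large, for every atomless input distribution of full support and a general class of neighborhood functions. We also show that the rate cannot be improved. For a string of seven units and a smooth positive input density, gains below $a/\log t$ allow the algorithm to stay unsorted forever, without even converging. This example builds on the cluster method which Hegarty, Ognissanti and Wedin recently used for Hegselmann-Krause dynamics.
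\end{abstract}

\maketitle

\section{{\bf Introduction}}\label{sect:intro}

In its one-dimensional version, Kohonen's self-organizing map \cite{K} consists of a string of \emph{units} $1,\dots,n$, with positions $w_j(t)\in[0,1]$. They are driven by independent \emph{inputs} $\xi_1,\xi_2,\dots$ with a common law $\mu$. The \emph{winner} $i_t$ at time $t$ is the unit nearest to $\xi_t$, ties going to the lowest index, and the positions are updated by
\begin{equation}\label{eq:dyn}
w_j(t)=w_j(t-1)+\epsilon_t\,\lambda(|i_t-j|)\,\bigl(\xi_t-w_j(t-1)\bigr).
\end{equation}
The \emph{gains} $\epsilon_t\in(0,1)$ are deterministic. The \emph{neighborhood function} $\lambda$ is non-negative and non-increasing, with $\lambda(0)=1$. In words, the input attracts the winner and, at a rate which falls off along the string, the other units too. The classical choice is the \emph{two-neighbor rule}, where $\lambda(1)=1$ and $\lambda(r)=0$ for $r\geq2$. The \emph{mean field} is
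\begin{equation}\label{eq:h}
h_j(w)=\sum_{i=1}^n\lambda(|i-j|)\int_{C_i(w)}(x-w_j)\,d\mu(x),
\end{equation}
where the \emph{cell} $C_i(w)$ is the set of inputs won by $i$.

A state is \emph{ordered} if $w_j$ is strictly monotone in $j$. An ordered state remains ordered, and the algorithm is said to \emph{self-organize} when it reaches one. For constant gain, almost sure self-organization was proved by Cottrell and Fort \cite{CF} for uniform inputs and the two-neighbor rule. Their result was extended to other inputs and neighborhood functions in \cite{BP, F1, F2, S}. Convergence, on the other hand, requires $\epsilon_t\to0$. Bena\"im, Fort and Pag\`es \cite{BFP} proved almost sure convergence for a class of log-concave input densities, under the Robbins-Monro conditions $\sum\epsilon_t=\infty$ and $\sum\epsilon_t^2<\infty$, but only from a state which is already ordered.

It remained open whether a vanishing gain can guarantee self-organization. Bouton and Pag\`es \cite{BP} and Sadeghi \cite{S} showed that self-organization has positive probability, while Erwin, Obermayer and Schulten \cite{EOS} found that the mean field can have metastable unordered states. The survey \cite[Section 3.1]{CFP} notes that no almost sure result was known for any vanishing gain, and records the conjecture of Cottrell and Fort that gains of order $1/\log t$ suffice. In Section 3.2 of the same survey it is further conjectured that $\epsilon_t=A/\log t$ gives both self-organization and convergence. We know of no later resolution of either conjecture.

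The idea for our non-convergent example comes from opinion dynamics. Following Etesami and Touri \cite{ET}, Hegarty, Ognissanti and Wedin \cite{HOW} recently found a non-convergent trajectory of a heterogeneous Hegselmann-Krause model. Their idea was to work with \emph{clusters} of coinciding agents. A cluster moves as one point, its weight is a free parameter, and immobile stabilizing clusters can keep a small mobile part of the system oscillating.

The difficulty in the first conjecture is that units can be arbitrarily close together, so that the inputs needed to sort them are arbitrarily unlikely. We treat such units as a cluster and prove, by induction on the number of clusters, that they can always be separated at bounded cost. A Perron-Frobenius argument then sorts the string. The first conjecture follows, and the second turns out to be true for convergence in probability and false for almost sure convergence. In the other direction, we adapt the idea of \cite{HOW} and place weighted clusters in the input distribution. Four of them hold a folded string in place and two more make it oscillate. This shows that $1/\log t$ is the right order. It also shows that, with scalar inputs and Robbins-Monro gains, the algorithm need not converge at all.

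Section \ref{sect:order} proves self-organization and deals with convergence. Section \ref{sect:example} gives the example. Section \ref{sect:future} lists some questions we have not answered, and Section \ref{sect:AI} describes the role of AI.

\section{{\bf Self-organization with logarithmic gain}}\label{sect:order}

In this section $\mu$ is atomless with support $[0,1]$, and
\begin{equation}\label{eq:H}
\lambda(m)>\lambda(m+1)\quad\text{for some } m\geq1 \text{ with } n\geq 2m+1.
\end{equation}
For $n\geq3$ this covers the two-neighbor rule and every strictly decreasing $\lambda$, such as a Gaussian. Initial positions are always assumed distinct. They then remain distinct almost surely, since only finitely many values of an input can make two units collide.

\begin{theorem}\label{thm:main}
There is a constant $A=A(n,\lambda,\mu)>0$ with the following property. If $\epsilon_t\to0$ and $\epsilon_t\geq A/\log t$ for all large $t$ then, from every initial state, almost surely $w(t)$ is ordered for all large $t$.
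\end{theorem}

Suppose that, in one step with input $\xi$ and gain $\epsilon$, the values of $\lambda$ for units $j$ and $l$ are $\alpha\geq\beta$ respectively. Their new positions satisfy
\begin{equation}\label{eq:pair}
w_l^+-w_j^+=(1-\epsilon\alpha)(w_l-w_j)+\epsilon(\alpha-\beta)(w_l-\xi).
\end{equation}
So the two units keep their relative order if $\alpha=\beta$, or if $w_j$ and $\xi$ lie on the same side of $w_l$. This gives the known fact that ordered states stay ordered. The main work is the following estimate, which is uniform in the initial state.

\begin{proposition}\label{prop:uniform}
There are $\tau,\eta>0$ and $p\in(0,1)$ such that, from every initial state,
\begin{equation}\label{eq:sort}
\epsilon_1,\dots,\epsilon_N\leq\eta\ \text{ and }\ \epsilon_1+\dots+\epsilon_N\geq\tau
\quad\Longrightarrow\quad \mathbb{P}\bigl(w(N)\text{ is ordered}\bigr)\geq p^N.
\end{equation}
\end{proposition}

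Theorem \ref{thm:main} follows as in simulated annealing \cite{H}. Put $A=2\tau\log(1/p)$. The times in $(2^r,2^{r+1}]$ contain $\lfloor 2^r/N_r\rfloor$ disjoint blocks of length
\[
N_r=\lceil \tau(r+1)(\log 2)/A\rceil .
\]
For large $r$, the gains in each block are at most $\eta$ and sum to at least $\tau$. Whatever the past, the block therefore ends in an ordered state with probability at least $p^{N_r}\geq p\,2^{-(r+1)/2}$. Hence
\[
\mathbb{P}\bigl(w(2^{r+1})\text{ is not ordered}\bigr)\leq\exp\bigl(-p\,2^{-(r+1)/2}\lfloor 2^r/N_r\rfloor\bigr)\longrightarrow0,
\]
which proves the theorem.

\medskip

We turn to Proposition \ref{prop:uniform}. Let $z\in[0,1]^n$, where now components may coincide. A \emph{cluster} of $z$ is a maximal set of units with the same position. An \emph{arrangement} $\pi$ is a left-to-right ordering of the units.

Call the pair $(z,\pi)$ \emph{sortable} if there are constants $\tau,\eta,p$ and a neighborhood of $z$ such that (\ref{eq:sort}) holds for all initial states in that neighborhood which are arranged as $\pi$. This is vacuous if $\pi$ is incompatible with $z$. Call $z$ \emph{sortable} if $(z,\pi)$ is sortable for every $\pi$. Ordered points are sortable. By compactness, it suffices to show that every $z\in[0,1]^n$ is sortable.

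For a unit $i$, a point $x$ and $s\geq0$, define
\begin{equation}\label{eq:flow}
\Phi^s_{i,x}(z)_j=x+e^{-s\lambda(|i-j|)}(z_j-x).
\end{equation}
This describes the effect of many small steps, with total gain $s$, in which the input is $x$ and the winner is $i$.

\begin{lemma}\label{lem:move}
Let $\pi$ be compatible with $z$, and suppose that one of the following holds:
\par (a) the components of $z$ are distinct and lie in $(0,1)$, $x=z_i$, and $s>0$;
\par (b) $x\in(0,1)$ is not a component of $z$, there is a unique cluster nearest to $x$, the unit $i$ is the member of that cluster which $\pi$ places furthest towards $x$, and $s>0$ is sufficiently small in terms of $z$ and $x$.
\par\noindent If $\Phi^s_{i,x}(z)$ is sortable, then so is $(z,\pi)$.
\end{lemma}

\begin{proof}
Along the path $\Phi^\sigma_{i,x}(z)$, $0\leq\sigma\leq s$, unit $i$ is strictly nearer to $x$ than every unit outside its cluster. In case (a) this is clear, and in case (b) it is what we require of $s$.

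Let $\rho>0$ be small. Suppose that $w(0)$ is arranged as $\pi$ and $\|w(0)-z\|_\infty\leq\rho$, that the gains are at most $\rho$, and that the inputs lie in $I=[x-\rho,x+\rho]$. Write $\sigma_t=\epsilon_1+\dots+\epsilon_t$, and let $N_1$ be the first $t$ with $\sigma_t\geq s$. If $i$ wins the first $t\leq N_1$ steps, then
\[
\Bigl|w_j(t)-x-(w_j(0)-x)\prod_{u\leq t}\bigl(1-\epsilon_u\lambda(|i-j|)\bigr)\Bigr|\leq\rho .
\]
The product differs from $e^{-\sigma_t\lambda(|i-j|)}$ by at most $\sum_{u\leq t}\epsilon_u^2\leq(s+1)\rho$. So $w(t)$ is within $(s+3)\rho$ of $\Phi^{\sigma_t}_{i,x}(z)$.

If $\rho$ is small enough and $t<N_1$, it follows that no unit outside the cluster of $i$ wins the next step. In case (b), unit $i$ also stays on one side of $I$. By (\ref{eq:pair}) with $j=i$ and $\alpha=1$, it then stays ahead of the other members of its cluster. By induction, $i$ wins all of the first $N_1$ steps, and $w(N_1)$ is within $(s+4)\rho$ of $\Phi^s_{i,x}(z)$.

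Let $\tau,\eta,p$ be constants for $\Phi^s_{i,x}(z)$, and choose $\rho$ so small that $w(N_1)$ lies in the corresponding neighborhood. The first $N_1$ inputs fall in $I$ with probability $\mu(I)^{N_1}$, and $\mu(I)>0$. Hence $(z,\pi)$ is sortable with constants $\tau+s+1$, $\min(\eta,\rho)$ and $\min(p,\mu(I))$.
\end{proof}

We first deal with points whose clusters are singletons.

\begin{lemma}\label{lem:distinct}
Every $z\in(0,1)^n$ with distinct components is sortable.
\end{lemma}

\begin{proof}
The map $T_i^s(w)=\Phi^s_{i,w_i}(w)$ is linear. Indeed, $T_i^s=\exp(sL_i)$, where $(L_iw)_j=-\lambda(|i-j|)(w_j-w_i)$. It fixes constant vectors, so it acts on the differences $u_j=w_{j+1}-w_j$, $1\leq j\leq n-1$. In these coordinates,
\[
(L_iu)_j=\begin{cases}
-\lambda(j+1-i)\,u_j+\bigl(\lambda(j-i)-\lambda(j+1-i)\bigr)(u_i+\dots+u_{j-1}), & j\geq i,\\[2pt]
-\lambda(i-j)\,u_j+\bigl(\lambda(i-j-1)-\lambda(i-j)\bigr)(u_{j+1}+\dots+u_{i-1}), & j<i.
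\end{cases}
\]
The off-diagonal entries are non-negative. So $T_i^1$ is a non-negative matrix with positive diagonal, and it is positive wherever $L_i$ is.

Draw an arc $l\to j$ if the $(j,l)$ entry of some $L_i$ is positive. Taking $i=j-m$ and $i=j+m+1$ in turn, we obtain the arcs
\[
l\to j\quad(j\geq m+1,\ \ j-m\leq l<j),\qquad\qquad l\to j\quad(j\leq n-1-m,\ \ j<l\leq j+m).
\]
The first family leads from any vertex to $n-1$, and from $1$ to any $j\geq m+1$. The second leads from any vertex to $1$, and from $n-1$ to any $j\leq n-1-m$. Since $n-1-m\geq m$, the digraph is strongly connected.

Thus $M=T_1^1T_2^1\cdots T_n^1$ is a primitive matrix. By the Perron-Frobenius theorem, there is a linear form $\ell$ with positive coefficients in the $u_j$ such that, if $\ell(w)\neq0$, then $M^Nw$ is ordered for all large $N$.

We claim that $\ell(Sz)\neq0$ for some product $S$ of maps $T_i^s$. Define
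\[
(Q_iw)_j=(w_j-w_i)\,\mathbf{1}_{|j-i|>m}.
\]
Modulo constant vectors, $Q_i$ is a sum of spectral projections of $L_i$, because $|j-i|>m$ if and only if $\lambda(|i-j|)<\lambda(m)$. So $Q_i$ is a linear combination of the maps $T_i^s$, $s>0$. As $m\geq1$, induction on $i$ gives
\[
(Q_i\cdots Q_1z)_j=(z_j-z_1)\,\mathbf{1}_{j>i+m}.
\]
For $i=n-m-1$ this vector has differences $(0,\dots,0,z_n-z_1)$, so $\ell$ does not vanish on it. It is a linear combination of vectors $Sz$, and the claim follows.

Consequently some point $T_{i_r}^{s_r}\cdots T_{i_1}^{s_1}z$ is ordered, and it remains so if the times $s_1,\dots,s_r$ are slightly perturbed. The difference between two components of any intermediate point is an analytic function of the times, and is non-zero when all the times vanish. We may therefore assume that every intermediate point has distinct components. These lie in $(0,1)$ by convexity. Now apply Lemma \ref{lem:move}(a) $r$ times, working backwards from the ordered point.
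\end{proof}

Next we must split the clusters. Only the two outermost members of a cluster are sure to have cells of appreciable size, and we need to know that these are enough.

\begin{lemma}\label{lem:split}
Let $\{1,\dots,n\}$ be partitioned into clusters, not all of them singletons. Suppose that every singleton is marked, and that two members of every other cluster are marked. Then there is a marked unit $i$ such that $j\mapsto\lambda(|i-j|)$ is non-constant on some cluster.
\end{lemma}

\begin{proof}
Let $k$ be the largest integer with $\lambda(k)=1$. Then $k\leq m$, so $n\geq2k+1$. If the lemma fails, then $B_i=\{j:|i-j|\leq k\}$ is a union of clusters for every marked $i$.

Among the non-singleton clusters, choose $S$ for which the span $\max S-\min S$ is least. Let $i<i'$ be its marked members. Since $S\subseteq B_i$, we have $i'-i\leq k$. Since $n\geq2k+1$, either $i+k+1\leq n$ or $i'-k-1\geq1$. After reversing the string if necessary, we may assume the former.

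The set
\[
B_{i'}\setminus B_i=\{i+k+1,\dots,\min(n,i'+k)\}
\]
is a non-empty union of clusters. Each of them has span less than $i'-i$, and so is a singleton. In particular $j=i+k+1$ is marked. But $B_j$ contains $i'$ and not $i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
We use downward induction on
\[
\nu(z)=|\{0,1,z_1,\dots,z_n\}|,
\]
so that the two endpoints count as immobile clusters. The case $\nu(z)=n+2$ is Lemma \ref{lem:distinct}. Let $\nu(z)<n+2$ and let $\pi$ be compatible with $z$. For small $s$, the map $\Phi^s_{i,x}$ keeps distinct positions distinct, and it moves no unit onto an endpoint. It suffices to find $i$ and $x$ as in Lemma \ref{lem:move}(b) for which it increases $\nu$.

Suppose first that some cluster lies at an endpoint. Take $x\in(0,1)$ close to that endpoint. The corresponding unit $i$ leaves the endpoint, so $\nu$ increases.

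Otherwise, mark the leftmost and rightmost members of each cluster according to $\pi$, and let $i$ be given by Lemma \ref{lem:split}. Take $x$ close to $z_i$, on the side where $i$ is outermost. Two members of some cluster then move towards $x$ at different rates, and again $\nu$ increases.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
For odd $n$, condition (\ref{eq:H}) is also necessary. If it fails, consider either of the two middle pairs of consecutive units. Every winner outside the pair gives its two members the same value of $\lambda$. By (\ref{eq:pair}), neither such a winner nor one inside the pair can change their relative order. A string which is folded at its middle unit therefore never becomes ordered.
\end{remark}

We now come to the second conjecture. Assume that $n\geq2m+2$, and that $\mu$ has a density $f$ which is positive on $(0,1)$. Assume also that $\log f$ is strictly concave, or that it is concave and $f(0+)+f(1-)>0$. Under these hypotheses it is proved in \cite{BFP} (see also \cite[Theorem 2]{CFP}) that $h$ has exactly one zero $w^*$ with $0<w_1^*<\dots<w_n^*<1$.

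\begin{theorem}\label{thm:conv}
Under these hypotheses, let the gains be as in Theorem \ref{thm:main}. Then, from every initial state,
\par (a) $w(t)$ converges in probability to a random limit, which is either $w^*$ or its reversal;
\par (b) almost surely, the sequence $w(t)$ does not converge.
\end{theorem}

\begin{proof}
(a) We use the monotonicity of the mean field, as in \cite{BFP}. On $\Delta=\{0\leq w_1\leq\dots\leq w_n\leq1\}$, define $h$ by (\ref{eq:h}) with $C_i=[b_{i-1},b_i]$, where $b_0=0$, $b_n=1$ and $b_i=(w_i+w_{i+1})/2$ otherwise. As $f$ is bounded, $h$ is Lipschitz on $\Delta$. We have
\[
\frac{\partial h_j}{\partial b_i}=\bigl(\lambda(|i-j|)-\lambda(|i+1-j|)\bigr)(b_i-w_j)f(b_i)\geq0,
\]
while $\partial h_j/\partial w_j\geq-1$ when the $b_i$ are held fixed. So for $\epsilon<1$ the map $w\mapsto w+\epsilon h(w)$ preserves the componentwise order. It also maps $\Delta$ into itself, since in the interior it is the expected next state. The flow $\varphi_s$ of $\dot w=h(w)$ inherits both properties. Hence $\varphi_s(0,\dots,0)$ increases to a zero of $h$, $\varphi_s(1,\dots,1)$ decreases to a zero of $h$, and all other trajectories lie between these two.

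Let $w\in\Delta$ be a zero of $h$. No cluster lies at $0$, since its last unit $j$ would have $h_j>0$, and similarly none lies at $1$. So the first and last units of every cluster have cells of positive length. Mark these units. If $w_j=w_{j+1}$, then
\[
0=h_{j+1}-h_j=\sum_i\bigl|\lambda(|i-j-1|)-\lambda(|i-j|)\bigr|\int_{C_i}|x-w_j|\,d\mu(x).
\]
Thus $\lambda(|i-\cdot|)$ is constant on every cluster, for every marked $i$. By Lemma \ref{lem:split} all clusters are singletons, so $w=w^*$. It follows that $\varphi_s\to w^*$ uniformly on $\Delta$.

Fix a large $T$. For large $t$, let $t'$ be the last time such that the gains in $(t',t]$ sum to at least $T$, and let $T'$ be this sum. Then $t'\to\infty$, and the sum of the squares of these gains tends to $0$. On the event that $w(t')$ is increasing, the inequalities of Doob and Gronwall show that $w(t)-\varphi_{T'}(w(t'))\to0$ in probability. Decreasing states are handled by reversing the string. Since $T$ is arbitrary, (a) follows from Theorem \ref{thm:main}.

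(b) Let $I\subset(0,1)$ be an interval with rational endpoints, and put $s=A/(2\log(1/\mu(I)))$. Repeat the count of blocks which followed Proposition \ref{prop:uniform}, with $s$ and $\mu(I)$ in place of $\tau$ and $p$. By the Borel-Cantelli lemma, almost surely there are infinitely many disjoint blocks of total gain at least $s$ in which every input lies in $I$. This holds for all such $I$ simultaneously.

Suppose that $w(t)$ converges. Choose $I$ at a positive distance from all the limiting positions, and fix $x\in I$. For some $c>0$ and all large $t$, an input in $I$ reduces $\sum_j|w_j-x|$ by at least $c\epsilon_t$. This sum then drops by $cs$ in infinitely many blocks, a contradiction.
\end{proof}

\section{{\bf A non-convergent configuration for smaller gains}}\label{sect:example}

Our example has $n=7$ and uses the two-neighbor rule. For convenience the inputs lie in $[-1,21]$, which can be rescaled to $[0,1]$. For small $\delta>0$, let $\mu_\delta$ consist of the six weighted clusters in Table \ref{tab:one}, divided by their total weight $4+4\delta$. The units will stay close to the folded state
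\[
\bar w=(0,\,10,\,20,\,12,\,4,\,3,\,2).
\]
In this state each odd unit sits on a stabilizing cluster, and each even unit lies midway between its two neighbors in the string.

\begin{table}[ht!]
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Cluster & Weight & Location & Won by\\ \hline\hline
$S_1$ & $1$ & $0$ & unit $1$\\ \hline
$S_3$ & $1$ & $20$ & unit $3$\\ \hline
$S_5$ & $1$ & $4$ & unit $5$\\ \hline
$S_7$ & $1$ & $2$ & unit $7$\\ \hline
$U$ & $2\delta$ & uniform on $[1+21\delta/4,\ 1+23\delta/4]$ & units $1$ and $7$\\ \hline
$V$ & $2\delta$ & uniform on $[11-5\delta/2,\ 11-2\delta]$ & units $2$ and $4$\\ \hline
\end{tabular}
\end{center}
\caption{The input distribution $\mu_\delta$. The stabilizing clusters $S_1,S_3,S_5,S_7$ hold the string in place. The light clusters $U$ and $V$ pass back and forth between two winners.}
\label{tab:one}
\end{table}

\begin{theorem}\label{thm:example}
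Let $\delta$ be sufficiently small, and let $\mu$ be any atomless distribution on $[-1,21]$ which is sufficiently close to $\mu_\delta$ in the weak topology. Then there are $a,\eta>0$ and a non-empty open set of initial states from which the following holds. If
\begin{equation}\label{eq:small}
\epsilon_t\leq\eta\ \text{ for all } t,\qquad\sum_t\epsilon_t=\infty,\qquad\sum_t e^{-a/\epsilon_t}<\infty,
\end{equation}
then with positive probability $w(t)$ is never ordered and does not converge.
\end{theorem}

Note that $\mu$ can be chosen to have a smooth positive density, in which case Theorem \ref{thm:main} also applies to it. The last condition in (\ref{eq:small}) holds if $\epsilon_t\leq a/(2\log t)$ for large $t$. It also holds if $\sum\epsilon_t^2<\infty$.

\medskip

We begin by computing the mean field of $\mu_\delta$. Write $w=\bar w+\delta y$, with $\|y\|_\infty\leq30$, and put
\[
Z_1=y_1+y_7-11,\qquad Z_2=y_2+y_4+\tfrac92,\qquad F_k=\max\bigl(-1,\min(1,2Z_k)\bigr).
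\]
For small $\delta$, the winners are as in Table \ref{tab:one}. The boundary between the cells of units $1$ and $7$ lies at $1+\delta(Z_1+11)/2$. So these units win the weights $\delta(1+F_1)$ and $\delta(1-F_1)$ of $U$, respectively. In the same way, units $2$ and $4$ win the weights $\delta(1+F_2)$ and $\delta(1-F_2)$ of $V$. Therefore
\begin{equation}\label{eq:approx}
h(w)=\frac{\delta}{4+4\delta}\bigl(G(y)+O(\delta)\bigr)
\end{equation}
uniformly in $y$, where
\begin{align*}
G_1&=-y_1+(1+F_1)+11(1+F_2), & G_5&=-y_5+7(1-F_2),\\
G_2&=-2y_2-9(1+F_1)+(1+F_2), & G_6&=-2y_6-2(1-F_1),\\
G_3&=-y_3-18, & G_7&=-y_7-(1-F_1).\\
G_4&=-2y_4-(1-F_2),
\end{align*}
Along $\dot y=G(y)$, the variables $Z_1$ and $Z_2$ satisfy the closed system
\begin{equation}\label{eq:planar}
\dot Z_1=-Z_1+2F_1+11F_2,\qquad\qquad\dot Z_2=-2Z_2-9F_1+2F_2.
\end{equation}
The cross terms have opposite signs because the string is folded. This creates a negative feedback loop between two switches, a familiar source of oscillation in models of biological control \cite{GP}.

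Let $H=9Z_1^2+11Z_2^2$. Denote by $v_1,\dots,v_{15}$ the functions $\pm y_j-30$ and $1-H$, and define the compact region
\[
R=\{y:\ v_r(y)\leq0\text{ for all } r\}.
\]
For small $\delta$, no state in $R$ is ordered, since $w_1<w_3$ and $w_3>w_5$.

\begin{lemma}\label{lem:region}
Let $y\in R$. Then
\par (a) $\nabla v_r\cdot G(y)\leq-4$ for every $r$ with $v_r(y)\geq-1$;
\par (b) $G(y)\neq0$.
\end{lemma}

\begin{proof}
(a) In each $G_j$, the terms other than the multiple of $y_j$ have a sum of absolute value at most $24$. This settles the case $|y_j|\geq29$. If $1\leq H\leq2$, then $|Z_1|,|Z_2|<1/2$, and (\ref{eq:planar}) becomes
\[
\dot Z_1=3Z_1+22Z_2,\qquad\dot Z_2=-18Z_1+2Z_2.
\]
Hence $\dot H=54Z_1^2+44Z_2^2\geq4H\geq4$.

(b) At a zero of $G$ we have $Z_1=2F_1+11F_2$ and $2Z_2=2F_2-9F_1$. Recall that $F_k$ has the sign of $Z_k$, and that $|F_k|=1$ whenever $|Z_k|>|F_k|/2$.

If $F_1F_2>0$, the first equation forces $|F_1|=1$, and the second then gives $Z_2$ the sign of $-F_1$. If $F_1F_2<0$, the second equation forces $|F_2|=1$, and the first then gives $Z_1$ the sign of $F_2$. Both cases are contradictory. If one of $F_1,F_2$ vanishes, then so does the other, and $H=0$. This is impossible in $R$.
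\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Fix $\delta$ small, and from now on regard $R$ and the $v_r$ in the coordinates $w$. By (\ref{eq:approx}), Lemma \ref{lem:region} and compactness, there is $c>0$ such that the mean field of $\mu_\delta$ satisfies, on $R$,
\begin{equation}\label{eq:drift}
|h|\geq c,\qquad\text{and}\qquad\nabla v_r\cdot h\leq-c\ \text{ wherever } v_r\geq-1.
\end{equation}
For states in $R$, the cell boundaries carry no $\mu_\delta$-mass. So if $\mu\to\mu_\delta$ weakly, the mean field of $\mu$ converges to that of $\mu_\delta$ uniformly on $R$. After halving $c$, we may assume that (\ref{eq:drift}) holds for $\mu$. As $\mu$ is atomless, its mean field is continuous on $R$.

What follows is a standard trapping argument for stochastic approximation, see \cite{B}. The $v_r$ are polynomials, so there is a constant $L$ such that step $t$ changes each of them by at most $L\epsilon_t$. If the current state is in $R$ and $v_r\geq-1$, then the conditional mean of the change in $v_r$ is at most $-c\epsilon_t+O(\epsilon_t^2)$. For small $\eta$ this is at most $-c\epsilon_t/2$.

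Put $\theta=1/(8L)$ and take $\eta\leq\theta$. Cut time into consecutive windows, each of total gain between $\theta$ and $2\theta$. Within one window, each $v_r$ changes by at most $1/4$. Let
\[
R_0=\{v_r\leq-1/2\text{ for all } r\},
\]
and note that $\bar w$ is an interior point of $R_0$.

Consider a window which starts in $R_0$, and let $\epsilon^*$ be its largest gain. The state stays in $R$ throughout the window. If $v_r\leq-3/4$ at the start, then $v_r\leq-1/2$ at the end. Otherwise $v_r\geq-1$ throughout, and the conditional means of its changes sum to at most $-c\theta/2$. The squares of the gains sum to at most $2\theta\epsilon^*$. By Azuma's inequality, $v_r$ ends above its starting value with probability at most
\[
\exp\left(-\frac{(c\theta/2)^2}{2(2L)^2\cdot2\theta\epsilon^*}\right)=e^{-a/\epsilon^*},\qquad\text{where }a=\frac{c^2\theta}{64L^2}.
\]
So the window ends in $R_0$ with conditional probability at least $1-15e^{-a/\epsilon^*}$. Choose $\eta$ so that $15e^{-a/\eta}\leq1/2$. By (\ref{eq:small}), the product of these probabilities over all windows is positive. Thus, from any initial state in $R_0$, the algorithm stays in $R$ forever with positive probability. On that event it is never ordered.

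It remains to rule out convergence in $R$. The increment of $w$ over a window is $\sum\epsilon_th(w(t-1))$ plus a martingale term. By (\ref{eq:small}) we have $\epsilon_t\to0$, so the martingale terms tend to $0$ in $L^2$, and hence almost surely along a subsequence of windows. If $w(t)$ converged to a point of $R$, then by (\ref{eq:drift}) and the continuity of $h$ the increments along this subsequence would eventually have norm at least $c\theta/2$. This contradicts convergence, and Theorem \ref{thm:example} is proved.
\end{proof}

\begin{remark}
Stabilizing clusters alone show that the order $1/\log t$ is also needed for other neighborhood functions. Suppose that $\lambda(r)>0=\lambda(r+1)$ with $r\geq1$, and that $n=q(r+1)+1$ with $q\geq2$. Give each of the units $1,\,r+2,\,2r+3,\dots,n$ an atom of its own, at generic positions which are not monotone along the string. Every other unit is attracted by exactly two atoms, and we place it at the corresponding weighted mean. Near the resulting unordered state $\bar w$, we have $h_j(w)=-P_j(w_j-\bar w_j)$ with $P_j>0$. The trapping argument above then applies to a small box around $\bar w$, for all nearby input distributions.
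\end{remark}

\section{{\bf Future work}}\label{sect:future}

Theorems \ref{thm:main} and \ref{thm:example} identify $1/\log t$ as the threshold for guaranteed self-organization. Several finer questions remain.
\\
\\
(1) Is there a critical constant? Our $A$ comes from compactness, and we have not compared it with $a$. One would expect an exact criterion in terms of the deepest unordered trap, as in \cite{H}.
\\
\\
(2) Which input distributions have traps? Ours are far from uniform. We have not determined whether smaller gains suffice for uniform inputs and the two-neighbor rule.
\\
\\
(3) How short can an oscillating string be? We have made no attempt to show that seven units are necessary.
\\
\\
(4) What survives for a grid of units with inputs in the plane? No absorbing set of organized states is known there \cite{CFP}, but one can ask whether such states are visited infinitely often when $\epsilon_t=A/\log t$.

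\section{{\bf AI statement}}\label{sect:AI}

The results, the proofs and the text of this paper were produced by the AI model Claude. No computer calculations or simulations were used.

\end{document}
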